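\documentclass[11pt]{article}

\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\T}{\mathsf T}
\newcommand{\C}{\mathcal C}
\newcommand{\1}{\mathbb I}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\od}{\mathbin\odot}

\title{Stationary Realisation of Multiradial Tail Measures\\ by Soft Thresholding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Hashorva's theorem that each shift-invariant
multihomogeneous tail measure is the multiradial tail measure of some
strictly stationary random field. The field is an explicit function of a
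Poisson process whose intensity is the given measure: every particle is
soft-thresholded at a level set by the others. The tail limit then follows
from the Mecke equation and dominated convergence. No polar representation,
F{\o}lner sequence or tightness argument is needed. One proof covers
countable abelian groups, $\mathbb R^m$ and, more generally, all locally
compact second countable groups.
\end{abstract}

\section{Introduction}

Multiradial regular variation, introduced by Hashorva \cite{Has}, concerns
the event that all components of a random field $X=(X_1,\ldots,X_q)$ are
large, each relative to a threshold of its own. With power normalisers it
requires that
\begin{equation}
 u_1^{\alpha_1}\cdots u_q^{\alpha_q}\,
 \Pp\{(X_1/u_1,\ldots,X_q/u_q)\in\cdot\}\longrightarrow\nu,
 \qquad \min_{1\le i\le q}u_i\to\infty,
 \label{eq:intro}
\end{equation}
in a sense recalled in Section~\ref{sec:notation}. The limit $\nu$ is called
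the tail measure, and it is shift-invariant if $X$ is stationary. The
realisation theorem \cite[Theorem~3.12]{Has} is the converse: on a countable
discrete abelian group or on $\mathbb R^m$, any shift-invariant tail measure
arises from a stationary field.

For time series with a single threshold, such converses are due to
Jan{\ss}en \cite{Jan} and to Dombry, Hashorva and Soulier
\cite[Theorem~3.7]{DHS}. As in de Haan's representation of max-stable
processes \cite{dH}, the construction in \cite{DHS} starts from a Poisson
process of paths, or particles, with intensity $\nu$. It keeps the largest
particle at each time. Two obstacles for $q\ge2$ are pointed out in
\cite{Has}. Infinitely many particles may exceed a given level at one
location, and a joint exceedance may be assembled from components of
different particles.

The proof in \cite[Appendix~A.2]{Has}, the only one known to us, therefore
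takes another route. It represents $\nu$ in polar form and builds a
F{\o}lner exhaustion whose successive volumes have ratio tending to one. The
radii are divided into tiers, each with its own window, and the low, middle
and high tiers are estimated separately. Copies of one clipped path are
then placed on a separated stationary set, constructed differently in the
discrete and Euclidean cases. A tightness argument passes from windows to
whole paths.

In this note we show that the Poisson process can be used after all. Each
particle $\varphi$ is first switched off away from the places where all its
components are large, which gives a path $\hat\varphi$ and removes the first
obstacle. The particle is then given an envelope $H\varphi$, which spreads
the large values of $\hat\varphi$ over their surroundings. The field is
\begin{equation}
 X=\sum_k\Bigl(\hat\varphi_k\ominus\sum_{l\ne k}H\varphi_l\Bigr),
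 \label{eq:formula}
\end{equation}
where $x\ominus c$ moves each coordinate of $x$ towards zero by $c$, stopping
at zero. A one-line inequality shows that only one summand is present on a
window where $X$ is large, and this removes the second obstacle. On the
other hand, a given particle is changed by an amount that does not grow
with its size. This error disappears on division by the thresholds, whatever
their relative rates. Since nothing is averaged over the index group, the
group need not be abelian or amenable (Theorem~\ref{thm:main}).

Besides the Poisson process of \cite{dH,DHS}, we borrow the following ideas.
Competition between Poisson points goes back to Mat\'ern's hard-core
processes \cite{Mat}; see \cite{DS} for versions with function-valued marks
and their link to max-stable fields. The principle that a higher peak should
clear a wider neighbourhood is already used in \cite{Has} to space the
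copies. The map $\ominus$ is the usual soft thresholding \cite{DJ}. Our
contribution is the rule \eqref{eq:formula} and its analysis, which uses no
result of \cite{Has}.

The note is organised as follows. Section~\ref{sec:notation} recalls the
definitions and the facts about Poisson processes that we need.
Section~\ref{sec:main} states the theorem and shows by an example why distant
particles have to interact. The proof occupies Section~\ref{sec:proofs}.
Appendix~\ref{sec:appendix}, which is independent of that proof, gives a
direct argument for the other theorem of \cite{Has}, the anchor criterion
for convergence.

\section{Notation and preliminaries}
\label{sec:notation}

\subsection{Path space and tail measures}

Let $\T$ be a locally compact second countable Hausdorff space. A
\emph{window} is a nonempty compact subset of $\T$. Fix windows
$K_1\subset K_2\subset\cdots$ such that each window is contained in one of
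them. Under locally uniform convergence, $\C=C(\T,\mathbb R^q)$ is a Polish
space whose Borel $\sigma$-field is generated by the evaluations. We write
$|x|$ for the maximum norm on $\mathbb R^q$ and $\mu(F)$ for
$\int F\,d\mu$. Each window $K$ defines two continuous \emph{gauges} on $\C$,
\[
 \tau_K(f)=\min_{1\le i\le q}\,\sup_{t\in K}|f_i(t)|,\qquad
 \rho_K(f)=\max_{1\le i\le q}\,\sup_{t\in K}|f_i(t)|,
\]
both nondecreasing in $K$. Fix $\alpha\in(0,\infty)^q$. For
$u\in(0,\infty)^q$ put
\[
 u\od f=(u_1f_1,\ldots,u_qf_q),\qquad
 \chi_\alpha(u)=\prod_{i=1}^q u_i^{\alpha_i},\qquad
 u_*=\min_{1\le i\le q}u_i.
\]
The inverse $u^{-1}$ is taken coordinatewise, and $u\to\infty$ stands for
$u_*\to\infty$.

\begin{definition}
\label{def:tail}
A \emph{tail measure} of index $\alpha$ is a nonzero Borel measure $\nu$ on
$\C$ such that $\nu\{f:f_i\equiv0\}=0$ for each $i$,
$\nu\{\tau_K>1\}<\infty$ for each window $K$, and
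\begin{equation}
 \nu(u\od A)=\chi_\alpha(u)^{-1}\nu(A),\qquad
 u\in(0,\infty)^q,\quad A\subset\C\text{ Borel}.
 \label{eq:hom}
\end{equation}
A \emph{test function} is a bounded continuous $F:\C\to\mathbb R$ vanishing
outside $\{\tau_K>\varepsilon\}$ for some window $K$ and some
$\varepsilon>0$. For a $\C$-valued random field $X$ we write
$X\in\RV_\Pi(\alpha,\nu)$ if
\begin{equation}
 \lim_{u\to\infty}\chi_\alpha(u)\,\E\{F(u^{-1}\od X)\}=\nu(F)
 \quad\text{for all test functions }F.
 \label{eq:rv}
\end{equation}
\end{definition}

These notions agree with \cite[Definitions~2.1 and~3.1]{Has}, because every
product window used there lies in a set $\{\tau_K>\varepsilon\}$, and
conversely. By \eqref{eq:hom} all these sets have finite measure. The sets
$\{\tau_{K_n}>1/n\}$ cover $\C$ up to a null set, so $\nu$ is
$\sigma$-finite. The integral form of \eqref{eq:hom} is
\begin{equation}
 \chi_\alpha(u)\int\Psi(f)\,\nu(df)=\int\Psi(u\od f)\,\nu(df),
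 \qquad \Psi\ge0\text{ Borel}.
 \label{eq:scale}
\end{equation}

When $\T$ is a topological group we write it additively, without assuming
commutativity, and define the \emph{shifts} by $(B^hf)(t)=f(-h+t)$. A measure
on $\C$ is \emph{shift-invariant} if it is preserved by every $B^h$. A random
field is \emph{strictly stationary} if its law is shift-invariant.

\subsection{Poisson processes}

A \emph{configuration} is a countable sum $\omega=\sum_k\delta_{\varphi_k}$ of
Dirac measures on $\C$. For every $\sigma$-finite $\nu$ there is a Poisson
process $\eta$ with intensity $\nu$. It is a random configuration, and its
law is determined by $\nu$ \cite[Chapter~3]{LP}. The image of $\eta$ under a
Borel map is a Poisson process whose intensity is the image of $\nu$
\cite[Theorem~5.1]{LP}. Finally, the Mecke equation \cite[Theorem~4.1]{LP}
states that
\begin{equation}
 \E\Bigl\{\int\Phi(f,\eta)\,\eta(df)\Bigr\}
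 =\int\E\{\Phi(f,\eta+\delta_f)\}\,\nu(df)
 \label{eq:mecke}
\end{equation}
for all measurable $\Phi\ge0$.

\section{Main Result}
\label{sec:main}

\begin{theorem}
\label{thm:main}
Let $\T$ be a locally compact second countable group and let $\nu$ be a
shift-invariant tail measure of index $\alpha$ on $\C$. Then some strictly
stationary $\C$-valued random field $X$ satisfies
$X\in\RV_\Pi(\alpha,\nu)$. If $\nu$-almost all paths are nonnegative, then
$X$ may be taken nonnegative.
\end{theorem}

For a countable discrete abelian group, finite or infinite, and for
$\mathbb R^m$, this is \cite[Theorem~3.12]{Has}.

In \eqref{eq:formula} a particle can influence others at any distance. The
next example shows that dependence of unbounded range cannot be avoided,
even when each particle lives at a single site.

\begin{example}
\label{ex:range}
Let $\T=\mathbb Z$, $q=2$, $\alpha=(1,1)$ and
\[
 \nu(F)=\sum_{s\in\mathbb Z}\int_{(0,\infty)^2}
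 F\bigl(r_1\1_{\{s\}},r_2\1_{\{s\}}\bigr)\,\frac{dr_1\,dr_2}{r_1^2r_2^2}.
\]
If $X\in\RV_\Pi(\alpha,\nu)$ is strictly stationary, then $X(0)$ and $X(t)$
are dependent for every $t\ne0$.

Indeed, put $\psi(x)=1\wedge(x-1)_+$ and consider the test functions
$F_t(f)=\psi(f_1(0))\psi(f_2(t))$. Since $\nu(F_0)>0$, there are $c,M>0$ such
that
\[
 \Pp\{X_1(0)>u_1,\ X_2(0)>u_2\}\ge\frac c{u_1u_2},\qquad u_*\ge M.
\]
Fixing one threshold at $M$ gives $\Pp\{X_i(0)>v\}\ge c/(Mv)$ for $v\ge M$
and $i=1,2$. Independence of $X(0)$ and $X(t)$ would thus imply
$v^2\E\{F_t(X/v)\}\ge c^2/(2M)^2$ for $v\ge M$, whereas $\nu(F_t)=0$.
\end{example}

\section{Proofs}
\label{sec:proofs}

Both $\hat f$ and $Hf$ are obtained from the following lemma, applied once
to each gauge.

\begin{lemma}
\label{lem:envelope}
Let $g$ stand for $\tau$ or $\rho$, and let $\mu$ be a Borel measure on $\C$
with $\mu\{g_K>1\}<\infty$ for all windows $K$. There are a Borel map
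$S:\C\to C(\T,[0,\infty))$ commuting with the shifts, a $\mu$-null Borel set
$N$ and constants $c_K>0$ such that, for every window $K$,
\begin{enumerate}
\item[(i)] $\mu\{f:Sf\not\equiv0\text{ on }K\}<\infty$;
\item[(ii)] $Sf\ge g_K(f)-c_K$ on $K$ whenever $f\notin N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The gauges are finite, so $\mu\{g_K>a\}\to0$ as $a\to\infty$. Choose
$a_n\ge1$ with $\mu\{g_{K_n+K_n}>a_n\}\le2^{-n}$ and consider the series
\begin{equation}
 Sf(t)=\sum_{n=1}^\infty\bigl(g_{t+K_n}(f)-a_n\bigr)_+ .
 \label{eq:series}
\end{equation}
Each term is continuous in $(t,f)$. The $n$th term vanishes on $K$ unless $f$
belongs to $E_n(K)=\{g_{K+K_n}>a_n\}$. This set has finite measure, at most
$2^{-n}$ once $K\subset K_n$, and therefore
\begin{equation}
 \sum_{n=1}^\infty\mu(E_n(K))<\infty.
 \label{eq:summable}
\end{equation}
Let $N=\bigcup_K\limsup_nE_n(K)$. The union may be restricted to the windows
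$K_j$, so $N$ is Borel, and it is null by the Borel--Cantelli lemma. For
$f\notin N$ the series is a finite sum on each window, hence continuous. For
$f\in N$ we set $Sf=0$ instead.

The identity $g_K(B^hf)=g_{-h+K}(f)$ shows that $N$ is shift-invariant and
that $S$ commutes with the shifts. Assertion (i) follows from
\eqref{eq:summable}. For (ii), choose $n$ with $-K+K\subset K_n$ and put
$c_K=a_n$. Then $K\subset t+K_n$ for $t\in K$, so the $n$th term of
\eqref{eq:series} is at least $g_K(f)-c_K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: the particles.}
Apply the lemma to $\nu$ and $\tau$, call the resulting map $S$, and put
\[
 \hat f=(1\wedge Sf)\,f.
\]
By (i), $\nu\{f:\rho_K(\hat f)>0\}<\infty$ for all $K$. The lemma thus
applies to the gauge $\rho$ and the image of $\nu$ under $f\mapsto\hat f$.
Call the resulting map $S'$ and put
\[
 Hf=|\hat f|+S'\hat f.
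\]
The maps $f\mapsto\hat f$ and $H$ are Borel, take continuous paths as values
and commute with the shifts. For all $f$, $i$ and $K$ we have
\begin{equation}
 |\hat f_i|\le|f_i|,\qquad |\hat f|\le Hf,\qquad
 \nu\{f:Hf\not\equiv0\text{ on }K\}<\infty.
 \label{eq:basic}
\end{equation}
By the two instances of (ii), there are a $\nu$-null Borel set $N$ and
constants $c_K>0$ such that, for $f\notin N$ and all $K$,
\begin{align}
 \hat f&=f\quad\text{on }K\text{ if }\tau_K(f)\ge c_K,
 \label{eq:intact}\\
 Hf&\ge\rho_K(\hat f)-c_K\quad\text{on }K.
 \label{eq:dominate}
\end{align}

\medskip\noindent
\emph{Step 2: the field.}
For $x\in\mathbb R^q$ and $c\ge0$ let
$(x\ominus c)_i=\operatorname{sign}(x_i)(|x_i|-c)_+$. This operation is
continuous and satisfies
\begin{equation}
 |(x\ominus c)_i|\le|x_i|,\qquad
 |x\ominus c|=(|x|-c)_+,\qquad
 |(x\ominus c)-x|\le c.
 \label{eq:soft}
\end{equation}
It is applied to paths pointwise. Call a configuration
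$\omega=\sum_k\delta_{\varphi_k}$ \emph{admissible} if on each window all but
finitely many of the $H\varphi_k$ vanish. This property is measurable and is
preserved by shifts and by adding a point. For admissible $\omega$ define
\[
 H^\omega=\sum_kH\varphi_k,\qquad
 Y_k=\hat\varphi_k\ominus(H^\omega-H\varphi_k),\qquad
 X^\omega=\sum_kY_k,
\]
and otherwise put $H^\omega=0$ and $X^\omega=0$. Since
$|Y_k|\le H\varphi_k$, both sums are finite sums on each window. Hence
$H^\omega$ and $X^\omega$ are continuous paths which depend measurably on
$\omega$. Shifting all points of $\omega$ by $B^h$ turns $X^\omega$ into
$B^hX^\omega$.

Now let $\eta=\sum_k\delta_{\varphi_k}$ be a Poisson process with intensity
$\nu$, and set $X=X^\eta$. Almost surely $\eta$ has no point in $N$ and is
admissible, by \eqref{eq:basic}. We work on this event from now on. As $\nu$
is shift-invariant, so is the law of $\eta$, and therefore $X$ is strictly
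stationary. If all $\varphi_k$ are nonnegative, then so is $X$.

\medskip\noindent
\emph{Step 3: a large value excludes all other particles.}
We claim that for every window $K$
\begin{equation}
 \rho_K(X)>2c_K\quad\Longrightarrow\quad
 Y_k\not\equiv0\text{ on }K\text{ for exactly one }k.
 \label{eq:single}
\end{equation}
Suppose that $Y_k(s)\ne0$ and $Y_l(t)\ne0$, where $k\ne l$ and $s,t\in K$. By
\eqref{eq:soft}, $|Y_k(s)|\le|\hat\varphi_k(s)|-H\varphi_l(s)$ and
$|Y_l(t)|\le|\hat\varphi_l(t)|-H\varphi_k(t)$. Adding and regrouping gives
\begin{equation}
 0<|Y_k(s)|+|Y_l(t)|
 \le\bigl[|\hat\varphi_k(s)|-H\varphi_k(t)\bigr]
   +\bigl[|\hat\varphi_l(t)|-H\varphi_l(s)\bigr]\le2c_K,
 \label{eq:key}
\end{equation}
where the last inequality is \eqref{eq:dominate}. If $s=t$, both brackets are
nonpositive by \eqref{eq:basic}, a contradiction. So at most one summand of
$X$ is nonzero at each location. If now $|X(s)|>2c_K$ for some $s\in K$, then
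$X(s)=Y_k(s)$ for some $k$, and \eqref{eq:key} forces every other $Y_l$ to
vanish on $K$. This proves \eqref{eq:single}.

\medskip\noindent
\emph{Step 4: the limit.}
Let $F$ be a test function vanishing outside $\{\tau_K>\varepsilon\}$. By
linearity we may assume $0\le F\le1$. Let $u\to\infty$ along an arbitrary
sequence with $\varepsilon u_*>2c_K$. If $F(u^{-1}\od X)\ne0$, then
$\rho_K(X)>2c_K$, so on $K$ one $Y_k$ equals $X$ and the others vanish.
Consequently
\[
 F(u^{-1}\od X)
 =\sum_kF(u^{-1}\od X)\,\1_{\{\tau_K(u^{-1}\od Y_k)>\varepsilon\}}.
\]
Take expectations and apply \eqref{eq:mecke}, noting that
$H^{\eta+\delta_f}-Hf=H^\eta$. Then replace $f$ by $u\od f$ using
\eqref{eq:scale}. This gives
\begin{equation}
 \chi_\alpha(u)\,\E\{F(u^{-1}\od X)\}
 =\int\E\bigl\{F(W_u)\,\1_{\{\tau_K(V_u)>\varepsilon\}}\bigr\}\,\nu(df),
 \label{eq:identity}
\end{equation}
where
\[
 V_u=u^{-1}\od\bigl(\widehat{u\od f}\ominus H^\eta\bigr),\qquad
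 W_u=u^{-1}\od X^{\eta+\delta_{u\od f}}.
\]
By \eqref{eq:basic} and \eqref{eq:soft}, $|(V_u)_i|\le|f_i|$ for each $i$.
The expression inside the expectation on the right of \eqref{eq:identity} is
therefore bounded by $\1_{\{\tau_K(f)>\varepsilon\}}$, which is
$\nu$-integrable.

Fix $f$ with $\tau_K(f)>\varepsilon$ such that $u\od f\notin N$ for every $u$
in the sequence. By \eqref{eq:hom}, the second condition discards only a
$\nu$-null set. Let $L\supset K$ be a window. Since
$\tau_L(u\od f)\ge\varepsilon u_*$, \eqref{eq:intact} shows that eventually
$\widehat{u\od f}=u\od f$ on $L$. Then on $L$
\[
 |V_u-f|\le\frac{H^\eta}{u_*},\qquad
 |W_u-V_u|\le\frac1{u_*}\sum_k|\hat\varphi_k|\le\frac{H^\eta}{u_*}.
\]
The first bound is \eqref{eq:soft}. The second holds because $W_u-V_u$
consists of the rescaled summands belonging to the points of $\eta$. The
path $H^\eta$ is bounded on $L$ and does not depend on $u$. Hence $V_u\to f$
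and $W_u\to f$ in $\C$ almost surely. By continuity of $F$ and $\tau_K$,
\[
 F(W_u)\,\1_{\{\tau_K(V_u)>\varepsilon\}}\longrightarrow F(f).
\]
Dominated convergence in \eqref{eq:identity} yields \eqref{eq:rv}.
\end{proof}

\appendix
\section{The anchor criterion}
\label{sec:appendix}

For completeness we also prove \cite[Theorem~3.4]{Has} directly from
Definition~\ref{def:tail}. We keep the original idea of covering a window
event by anchor events. Continuous cutoffs make the polar representation and
the localisation lemma of \cite{Has} unnecessary.

Here $\T$ is either a nonempty countable discrete set, with $\mathsf D=\T$,
or $\mathbb R^m$, with $\mathsf D=\mathbb Q^m$ and $K_n=[-n,n]^m$. Let $\nu$
be a tail measure of index $\alpha$ and $X$ a $\C$-valued random field. Given
positive regularly varying functions $b_i$ of index $\alpha_i$, put
\[
 a(u)=\prod_{i=1}^qb_i(u_i),\qquad
 \mu_u=a(u)\,\Pp\{u^{-1}\od X\in\cdot\},\qquad
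 \beta=\sum_{i=1}^q\alpha_i.
\]
For $\boldsymbol h\in\mathsf D^q$ let
$g_{\boldsymbol h}(f)=\min_i|f_i(h_i)|$ and
$A_{\boldsymbol h}=\{g_{\boldsymbol h}>1\}$. Finally, let
$O_n=\{\tau_{K_n}>1/n\}$.

\begin{theorem}[\cite{Has}]
As $u\to\infty$, we have $\mu_u(F)\to\nu(F)$ for all test functions $F$ if
and only if
\begin{equation}
 \mu_u(G\1_{A_{\boldsymbol h}})\to\nu(G\1_{A_{\boldsymbol h}})
 \quad\text{for all $\boldsymbol h\in\mathsf D^q$ and bounded continuous $G$}
 \label{eq:anchor}
\end{equation}
and
\begin{equation}
 \limsup_{u\to\infty}\mu_u(O_n)\le\nu(O_n),\qquad n\ge1.
 \label{eq:window}
\end{equation}
If $\T$ is discrete, then \eqref{eq:anchor} implies \eqref{eq:window}.
\end{theorem}

\begin{proof}
For necessity, let $g=g_{\boldsymbol h}$ or $g=n\tau_{K_n}$. Then
$\nu\{g>x\}=x^{-\beta}\nu\{g>1\}$ is finite and continuous in $x>0$. Let
$0\le G\le1$ be continuous and $0<\delta<1$. The function $G\1_{\{g>1\}}$
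lies between two test functions of the form $G\psi(g)$ which differ by at
most $\1_{\{1-\delta<g\le1+\delta\}}$. Letting $u\to\infty$ and then
$\delta\downarrow0$ gives \eqref{eq:anchor} and \eqref{eq:window}.

Conversely, assume \eqref{eq:anchor}. Call a continuous function
\emph{anchored} if it vanishes outside $\{g_{\boldsymbol h}>x\}$ for some
$\boldsymbol h\in\mathsf D^q$ and $x>0$. If such a function $G$ is bounded,
then \eqref{eq:anchor} applies to $G_x(f)=G(xf)$, which vanishes outside
$A_{\boldsymbol h}$. Hence
\[
 \mu_u(G)=\frac{a(u)}{a(xu)}\,\mu_{xu}(G_x)
 \longrightarrow x^{-\beta}\nu(G_x)=\nu(G).
\]
If $\gamma_1,\ldots,\gamma_j\ge0$ are anchored, then
$\phi=1\wedge(\gamma_1+\cdots+\gamma_j)$ is, by telescoping, a finite sum of
bounded anchored functions. So $\mu_u(G\phi)\to\nu(G\phi)$ for every bounded
continuous $G$.

Let $F$ be a test function. We may assume $|F|\le\1_{O_n}$ for some $n$. In
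the discrete case
$\phi=1\wedge\sum_{\boldsymbol h\in K_n^q}(2ng_{\boldsymbol h}-1)_+$ equals
one on $O_n$. Thus $F=F\phi$ and $\mu_u(F)\to\nu(F)$, and \eqref{eq:window}
follows from the first part. On $\mathbb R^m$, let $(\boldsymbol h_k)$ visit
each element of $(\mathsf D\cap K_n)^q$ infinitely often. Then
$\phi_j=1\wedge\sum_{k\le j}(g_{\boldsymbol h_k}-1/n)_+$ increases to
$\1_{O_n}$, and $|F-F\phi_j|\le\1_{O_n}-\phi_j$. By \eqref{eq:window},
\[
 \limsup_{u\to\infty}|\mu_u(F)-\nu(F)|\le2\nu(\1_{O_n}-\phi_j),
\]
which tends to zero as $j\to\infty$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Has}
E.~Hashorva, ``Multiradial regular variation,'' arXiv:2609.23821, 2026.

\bibitem{Jan}
A.~Jan{\ss}en, ``Spectral tail processes and max-stable approximations of
multivariate regularly varying time series,'' \emph{Stochastic Process.
Appl.}, vol.~129, pp.~1993--2009, 2019.

\bibitem{DHS}
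C.~Dombry, E.~Hashorva, and P.~Soulier, ``Tail measure and spectral tail
process of regularly varying time series,'' \emph{Ann. Appl. Probab.},
vol.~28, pp.~3884--3921, 2018.

\bibitem{dH}
L.~de~Haan, ``A spectral representation for max-stable processes,''
\emph{Ann. Probab.}, vol.~12, pp.~1194--1204, 1984.

\bibitem{Mat}
B.~Mat\'ern, \emph{Spatial Variation}, 2nd~ed., Lecture Notes in Statistics,
vol.~36. Springer, 1986.

\bibitem{DS}
M.~Dirrler and M.~Schlather, ``On a generalization of Mat\'ern hard-core
processes with applications to max-stable processes,'' arXiv:1709.05868,
2017.

\bibitem{DJ}
D.~L. Donoho and I.~M. Johnstone, ``Ideal spatial adaptation by wavelet
shrinkage,'' \emph{Biometrika}, vol.~81, pp.~425--455, 1994.

\bibitem{LP}
G.~Last and M.~Penrose, \emph{Lectures on the Poisson Process}. Cambridge
University Press, 2017.

\end{thebibliography}
\end{document}
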